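\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathcal T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\y}{\mathfrak y}
\newcommand{\ty}{\widetilde{\mathfrak y}}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\tphi}{\widetilde\phi}
\newcommand{\g}{\mathfrak g}
\newcommand{\Lo}{\mathrm L}
\newcommand{\Ro}{\mathrm R}
\newcommand{\Sig}{\operatorname{Sig}}

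\title{Expected Signature Kernels of L\'evy Rough Paths under Minimal Integrability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friz and Hager identified the expected signature kernel of two L\'evy rough paths through an infinite-dimensional Goursat system. They assume summable characteristic velocities, which they obtain from an exponential moment of the jumps. We remove this assumption. In every dimension and step, the system has a unique admissible solution, and this solution gives the kernel, whenever the two laws have kernel mean embeddings. This is the whole range in which their signature maximum mean discrepancy is defined. For real-valued processes, and for symmetric processes in $\R^d$, square summability of the expected signature suffices. We also find the optimal moment condition in steps one and two. Its weight is $e^{\rho(x)}/\log|x|$, with an explicit algebraic function $\rho$. Under this condition the system is well posed among $q$-summable tensor series for every $1<q<\infty$, and both endpoints can fail.
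\end{abstract}

\maketitle

\section{Introduction}

Kernel methods compare two probability laws by testing them against the unit ball of a reproducing kernel Hilbert space $\mathcal H$. The resulting \emph{maximum mean discrepancy} \cite{Gretton} is
\[
\mathrm{MMD}(P,Q)=\sup_{\|f\|_{\mathcal H}\le1}\big(\E_P f-\E_Q f\big).
\]
It makes sense precisely when every $f\in\mathcal H$ is integrable under both laws. Each law is then represented by a weak integral of the feature map, its \emph{kernel mean embedding}; see \cite{CDT} for this integrability property.

On path space a natural feature map is the signature, viewed in the Hilbert space $\TT^2$ of square-summable tensor series \cite{KO,CO}. The mean embedding is the expected signature, and the MMD is built from inner products of expected signatures, called \emph{expected signature kernels}. For deterministic paths the kernel solves a Goursat problem \cite{Salvi}. This was extended to smooth rough paths in \cite{LLS} and to general rough paths in \cite{CCIT}.

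The closest work is that of Friz and Hager \cite{FH}, who treat inhomogeneous L\'evy processes in the free nilpotent Lie algebra $\g^N(V)$. By \cite{FS,FHT}, the expected signature of such a process solves a linear equation driven by a \emph{characteristic velocity} $\y$. The main theorem of \cite{FH}, Theorem~3.6 there, shows that the system \eqref{eq:system} below is well posed and computes the kernel if both velocities belong to $L^1([0,T];\TT^1)$. For L\'evy processes this hypothesis is deduced from
\begin{equation}\label{eq:FH}
\int_0^T\!\!\int_{|x|>1}e^{\|x\|_1}K_t(\mathrm dx)\dd t<\infty .
\end{equation}
The proof uses the Banach algebra $\TT^1$ and Gr\"onwall's inequality. The kernel, however, lives in $\TT^2$, which is not an algebra, and the underlying estimate has no $\TT^p$ analogue \cite[Remark~A.11]{FH}.

Our main result, Theorem~\ref{thm:main}, replaces \eqref{eq:FH} by the condition that the MMD be defined:
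\begin{equation}\label{eq:E}\tag{E}
\E\big|\langle\ell,\Sig(\gamma)_{0,T}\rangle\big|<\infty\qquad\text{for all }\ell\in\TT^2 .
\end{equation}
Nothing else is assumed about the processes. For real-valued processes, and for symmetric processes in $\R^d$, it is enough that the expected signature lie in $\TT^2$. In this generality the integrals in the system are improper, and uniqueness holds in a class of \emph{admissible} solutions. As for the heat equation, some condition at infinity is unavoidable (Example~\ref{ex:ghost}). The uniqueness proof needs no a priori estimate. It shows that the system forces a closed one-parameter equation, which is then solved by duality.

For $\R^d$-valued processes the new cases are those whose jump tails decay at the critical exponential rate. They include the standard Gamma process, whose kernel blows up in finite time. They also include isotropic processes in dimension $d\ge4$, for which we give a necessary and sufficient condition that improves on \eqref{eq:FH} by a power of $|x|$.

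Our second result is the optimal moment condition. For $N\le2$ it reads
\begin{equation}\label{eq:opt}
\int_0^T\!\!\int_{|x|>1}\frac{e^{\rho(x)}}{\log(1+|x|)}K_t(\mathrm dx)\dd t<\infty ,
\end{equation}
where $\rho(x)\le\|x\|_2$ is defined in \eqref{eq:rho}. No asymptotically smaller weight suffices (Theorem~\ref{thm:optimal}). For jumps with both an increment and an area component the gain over \eqref{eq:FH} is exponential. For every $N$, the weight in \eqref{eq:FH} may be divided by $\log(1+|x|)$. Under these conditions all series in the system converge absolutely, uniqueness holds in $\TT^q$ with no admissibility requirement, and the finite-dimensional systems of \cite{FH} still converge (Theorems~\ref{thm:Tq} and~\ref{thm:moment}).

Two questions remain open. We do not know whether square summability of the expected signature implies \eqref{eq:E} when $d\ge2$. For $N\ge3$ we determine the optimal weight only up to a factor $|x|^{1/2}$.

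\smallskip
\noindent\textbf{Section outline.} Section~\ref{sec:prelim} fixes notation and recalls the facts we use. Section~\ref{sec:main} proves the main theorem and gives examples. Section~\ref{sec:moment} treats moment conditions. The appendices contain the computations for step-two exponentials and for isotropic processes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor series and adjoint multiplication}
Let $V=\R^d$ and $\TT=\prod_{n\ge0}V^{\otimes n}$. We write $fg$ for the tensor product, $e^x$ for the tensor exponential and $\delta_\lambda$ for the dilation. Words are identified with basis tensors, and the empty word with $1$. The projections onto levels are $\pi_n$, $\pi_{\le n}$ and $\pi_{>n}$, and each level carries the Euclidean norm. For $1\le p\le\infty$, the space $\TT^p$ is normed by $\|f\|_p=\|(|\pi_nf|)_{n\ge0}\|_{\ell^p}$. A subscript $0$ means that the scalar part vanishes. Note that $\TT^\infty$ is the dual of $\TT^1$.

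As in \cite{LLS,FH}, the adjoint multiplications are defined by
\[
\langle\Lo_fg,h\rangle=\langle g,fh\rangle,\qquad\langle\Ro_fg,h\rangle=\langle g,hf\rangle ,
\]
and $\Lo^\circ,\Ro^\circ$ denote the same maps with the scalar part removed. Young's inequality for sequences gives
\begin{equation}\label{eq:young}
\|fg\|_r,\ \|\Lo_fg\|_r,\ \|\Ro_fg\|_r\le\|f\|_p\|g\|_q,\qquad \tfrac1p+\tfrac1q=1+\tfrac1r .
\end{equation}

To a triple $(u,\phi,\tphi)\in\R\times\TT^\infty_0\times\TT^\infty_0$ we attach the bounded bilinear form
\begin{equation}\label{eq:form}
\Phi(f,g)=u\langle f,g\rangle+\langle\phi,\Ro^\circ_fg\rangle+\langle\tphi,\Ro^\circ_gf\rangle,\qquad f,g\in\TT^1 .
\end{equation}
For words $w$ and $w'\neq1$ we have $\Phi(w,w)=u$, $\Phi(w,w'w)=\langle\phi,w'\rangle$ and $\Phi(w'w,w)=\langle\tphi,w'\rangle$. The form vanishes on two words if neither is a suffix of the other. Such forms are called multi-Toeplitz in operator theory \cite{Popescu}. For a word $w$, $f\in\TT^1$ and $g\in\TT^1_0$,
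\begin{equation}\label{eq:split}
\Phi(fw,g)=\Phi(f,\Ro^\circ_wg)+\sum_{w=w'w'',\ w''\ne1}\langle g,w''\rangle\,\Phi(fw',1).
\end{equation}
Indeed, the first term collects the words of $g$ that are longer than $w$, and the sum collects the others.

\subsection{Free developments}
Fix $T<\infty$. A \emph{velocity} is a componentwise integrable map $\y:[0,T]\to\TT_0$. Its \emph{development} solves $\mu_{r,s}=1+\int_r^s\mu_{r,v}\y(v)\dd v$, and we put $\mu(s)=\mu_{0,s}$. It satisfies $\partial_r\mu_{r,s}=-\y(r)\mu_{r,s}$ and, by \cite[Proposition~A.9]{FH},
\begin{equation}\label{eq:majorant}
|\pi_n\mu_{r,s}|\le m_n,\qquad\text{where}\quad\sum_{n\ge0}m_nz^n=\exp\Big(\sum_{n\ge1}z^n\int_0^T|\pi_n\y(t)|\dd t\Big).
\end{equation}
If $\y\in L^1([0,T];\TT^1)$, then $\mu_{r,s}$ and its inverse are bounded in $\TT^1$ and absolutely continuous in each time variable. Objects belonging to a second velocity or process carry a tilde.

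\subsection{Inhomogeneous L\'evy processes}
We write $\gamma\sim\mathscr L^N(b,a,K)$ for an inhomogeneous L\'evy process in $\g^N(V)$ with differential triplet $(b,a,K)$, as in \cite[Section~2]{FH}. The norm on $\g^N(V)$ is $|x|=\max_n|\pi_nx|$. Let $S_{r,s}=\Sig(\gamma)_{r,s}$ be the Marcus signature, to which a jump $x$ contributes the factor $e^x$. The measure
\[
\nu(\mathrm dt,\mathrm dx)=1_{|x|>1}K_t(\mathrm dx)\dd t
\]
is finite, with total mass $\bar\nu$. If $\nu$ has all polynomial moments, then $\E S_{r,s}$ is the development of the characteristic velocity
\[
\y(t)=b(t)+\tfrac12a(t)+\int\big(e^x-1-x1_{|x|\le1}\big)K_t(\mathrm dx);
\]
see \cite{FHT} and \cite[Proposition~3.1]{FH}.

For an integer $j\ge1$, delete from $\gamma$ all jumps with $|x|>j$. Denote the signature, velocity and expected signature of the remaining process by $S^{[j]}$, $\y^{[j]}$ and $\mu^{[j]}$. By \cite[Theorem~3.3]{FH}, $\delta_\lambda\y^{[j]}\in L^1([0,T];\TT^1)$ for every $\lambda>0$. As in \cite{CL}, the shuffle identity gives $\E|\pi_nS^{[j]}_{r,s}|^2\le(4d)^n|\pi_{2n}\mu^{[j]}_{r,s}|$. Together these facts yield
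\begin{equation}\label{eq:kappa}
\kappa_j:=\sup_{r\le s}\E\|S^{[j]}_{r,s}\|_1<\infty .
\end{equation}
There are finitely many large jumps, so $S_{r,s}\in\TT^1$ almost surely.

Let $E_j=E_j(s)$ be the event that a jump with $|x|>j$ occurs in $(0,s]$. These jumps form a Poisson point process independent of $S^{[j]}$. For measurable $F\ge0$ and $r\le s$ we therefore have
\begin{align}
\E F\big(S_{0,r}S^{[j]}_{r,s}\big)&\le e^{\bar\nu}\,\E F(S_{0,s}),\label{eq:nojump}\\
\int_0^s\!\!\int_{|x|>j}\E F\big(S_{0,r}\,e^xS^{[j]}_{r,s}\big)K_r(\mathrm dx)\dd r&\le e^{\bar\nu}\,\E\big[F(S_{0,s});E_j\big].\label{eq:lastjump}
\end{align}
For \eqref{eq:nojump}, restrict to the event that no such jump occurs in $(r,s]$. For \eqref{eq:lastjump}, apply the Mecke formula \cite[Theorem~4.1]{LP} to the last such jump. In both cases the probability of no further such jump is at least $e^{-\bar\nu}$.

\section{Expected signature kernels under minimal integrability}\label{sec:main}

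We first extract from \eqref{eq:E} a property of the characteristic velocity. We then show that this property alone makes the Goursat system well posed.

\subsection{Expected signatures and kernel mean embeddings}

\begin{lemma}\label{lem:E}
Condition \eqref{eq:E} holds if $\E|\langle S_{0,T},S'_{0,T}\rangle|<\infty$ for an independent copy $S'$, and in particular if $\E\|S_{0,T}\|_2<\infty$. It implies that
\begin{equation}\label{eq:closed}
\E|\langle\ell,S_{0,T}\rangle|\le C\|\ell\|_2,\qquad\ell\in\TT^2,
\end{equation}
and hence that $\E S_{0,T}\in\TT^2$. For $d=1$ it is equivalent to $\E S_{0,T}\in\TT^2$.
\end{lemma}

\begin{proof}
Write $S=S_{0,T}$ and let $h=\operatorname{sign}\langle\ell,S\rangle\,1_{\|S\|_2\le n}$. Then
\[
\E\big[|\langle\ell,S\rangle|;\|S\|_2\le n\big]=\langle\ell,\E[hS]\rangle\le\|\ell\|_2\big(\E|\langle S,S'\rangle|\big)^{1/2}.
\]
Letting $n\to\infty$ gives the first claim. The bound \eqref{eq:closed} is the closed graph theorem.

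For $d=1$, put $\alpha_n=\E|\gamma_T|^n/n!$. The even-indexed $\alpha_n$ are coefficients of $\E S$, and Cauchy--Schwarz gives $\alpha_n^2\le2\alpha_{n-1}\alpha_{n+1}$ for odd $n$. So $\E S\in\TT^2$ implies $\alpha\in\ell^2$, which gives \eqref{eq:E}.
\end{proof}

\begin{definition}\label{def:tame}
An \emph{exhaustion} of a velocity $\y$ is a sequence $\y^{[j]}\in L^1([0,T];\TT^1_0)$ that converges to $\y$ in $L^1$ in every component. Let $\mu^{[j]}$ be the corresponding developments. The exhaustion is \emph{tame} if $\mu(\cdot)$ is bounded in $\TT^2$ and the following hold.
\begin{itemize}
\item[(T1)] $\int_0^s\mu(r)\y^{[j]}(r)\dd r\to\mu(s)-1$ in $\TT^2$, uniformly in $s$.
\item[(T2)] For all $s$ and all $\ell\in\TT^2$,
\[
\lim_{j\to\infty}\sup_{k>j}\int_0^s\big|\big\langle\ell,\mu(r)\,(\y^{[k]}-\y^{[j]})(r)\,\mu^{[j]}_{r,s}\big\rangle\big|\dd r=0 .
\]
\end{itemize}
\end{definition}

By (T1), $\mu(\cdot)$ is continuous in $\TT^2$. We use two exhaustions: the \emph{jump exhaustion} of Section~\ref{sec:prelim} and the \emph{level exhaustion} $\y^{[j]}=\pi_{\le j}\y$.

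\begin{proposition}\label{prop:tame}
Let $\gamma\sim\mathscr L^N(b,a,K)$ satisfy \eqref{eq:E}. Then $\nu$ has all polynomial moments and the jump exhaustion is tame. Moreover, \eqref{eq:E} holds at every time $s\le T$, and $\mu^{[j]}(s)\to\mu(s)$ in $\TT^2$.
\end{proposition}

\begin{proof}
Put $g_r=\mu^{[1]}_{r,T}$. By \eqref{eq:nojump}, Jensen's inequality and \eqref{eq:closed}, we have $\E|\langle\ell,S_{0,r}g_r\rangle|\le C\|\ell\|_2$. Replacing $\ell$ by $\Ro_{g_r^{-1}}\ell$ gives
\begin{equation}\label{eq:alltimes}
\E|\langle\ell,S_{0,r}\rangle|\le C\|\ell\|_2,\qquad r\le T .
\end{equation}
Thus $\mu(r):=\E S_{0,r}$ is bounded in $\TT^2$, and $\E\langle\ell,S_{0,r}\rangle=\langle\ell,\mu(r)\rangle$ for all $\ell\in\TT^2$. By \eqref{eq:lastjump} and Jensen's inequality,
\begin{equation}\label{eq:flux}
\int_0^s\!\!\int_{|x|>j}\big|\langle\ell,\mu(r)e^x\mu^{[j]}_{r,s}\rangle\big|K_r(\mathrm dx)\dd r\le e^{\bar\nu}\,\E\big[|\langle\ell,S_{0,s}\rangle|;E_j\big].
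\end{equation}

Take $j=1$ and $s=T$. To remove the factor $g_r$, write $g_r^{-1}=1-\int_r^Th(v)\dd v$, where $h(v)=g_v^{-1}\y^{[1]}(v)$ is integrable in $\TT^1$. For every $f\in\TT^2$,
\[
|\langle\ell,f\rangle|\le|\langle\ell,fg_r\rangle|+\int_0^T|\langle\Ro_{h(v)}\ell,fg_r\rangle|\dd v .
\]
Choose $f=\mu(r)e^x$, integrate against $\nu$, and apply \eqref{eq:flux} to $\ell$ and to $\Ro_{h(v)}\ell$. This gives
\begin{equation}\label{eq:key}
\int|\langle\ell,\mu(r)e^x\rangle|\,\nu(\mathrm dr,\mathrm dx)\le C\|\ell\|_2 .
\end{equation}
Each level of $\mu(r)^{-1}$ is bounded in $r$, so every coordinate of $e^x$ is $\nu$-integrable. By the shuffle identity, every polynomial in $x$ is a finite linear combination of these coordinates. Hence $\nu$ has all moments, $\mu$ is the development of $\y$, and
\[
(\y^{[k]}-\y^{[j]})(r)=\int_{j<|x|\le k}(e^x-1)K_r(\mathrm dx).
\]

By \eqref{eq:key}, the map $\ell\mapsto\langle\ell,\mu(r)e^x\rangle$ is bounded from the Hilbert space $\TT^2$ into $L^1(\nu)$. The image of the unit ball is weakly compact, hence uniformly integrable by the Dunford--Pettis theorem \cite{DU}. Therefore
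\[
\sup_{\|\ell\|_2\le1}\int_{|x|>j}|\langle\ell,\mu(r)(e^x-1)\rangle|\dd\nu\longrightarrow0 .
\]
So the integrals in (T1) are uniformly Cauchy in $\TT^2$, and their limit is identified componentwise.

In (T2), the contribution of $e^x$ tends to zero by \eqref{eq:flux}, since $\mathbb P(E_j)\to0$. By \eqref{eq:nojump} and \eqref{eq:alltimes}, the contribution of $-1$ is at most $C\|\ell\|_2\,\nu(|x|>j)$. Finally, $\mu^{[j]}(s)=\E[S_{0,s}\mid E_j^c]$. This converges to $\mu(s)$ in $\TT^2$, because the variables $\langle\ell,S_{0,s}\rangle$ with $\|\ell\|_2\le1$ are uniformly integrable by the same argument.
\end{proof}

We call $\gamma\sim\mathscr L^1(0,a,K)$ \emph{symmetric} if every $K_t$ is invariant under $x\mapsto-x$.

\begin{proposition}\label{prop:sym}
If $\gamma$ is symmetric, $\nu$ has all polynomial moments and $\mu(T)\in\TT^2$, then the level exhaustion is tame.
\end{proposition}

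\begin{proof}
Let $\mathcal C$ consist of the series whose odd levels vanish and whose level $2n$ lies in the closed convex cone generated by the tensors $\theta_1^2\cdots\theta_n^2$, $\theta_i\in V$. Write $f\preceq g$ if $g-f\in\mathcal C$. The cone is stable under products, level projections and integration. It contains $\y(t)$, and hence $\mu_{r,s}$ and $\mu^{[j]}_{r,s}$.

Any two elements of $\mathcal C$ have non-negative inner products on each level, since
\[
\langle\theta_1^2\cdots\theta_n^2,\eta_1^2\cdots\eta_n^2\rangle=\prod_i\langle\theta_i,\eta_i\rangle^2 .
\]
So $0\preceq f\preceq g$ implies $\|f\|_2\le\|g\|_2$. Also, for $c:[0,s]\to\mathcal C\cap\TT^2$ and measurable $|\epsilon|\le1$, we have $\|\int\epsilon c\|_2\le\|\int c\|_2$. Choosing signs for finitely supported $\ell$, and then using Fatou's lemma, gives
\begin{equation}\label{eq:cone}
\int_0^s|\langle\ell,c(r)\rangle|\dd r\le\|\ell\|_2\Big\|\int_0^sc(r)\dd r\Big\|_2 .
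\end{equation}
Now $0\preceq\mu(s)\preceq\mu(T)$ and $0\preceq\int_0^s\mu\,(\y-\y^{[j]})\dd r\preceq\pi_{>j}\mu(T)$, which proves boundedness and (T1). By variation of constants,
\[
0\preceq\int_0^s\mu(r)(\y^{[k]}-\y^{[j]})(r)\mu^{[j]}_{r,s}\dd r\preceq\mu(s)-\mu^{[j]}(s)\preceq\pi_{>j}\mu(T).
\]
Together with \eqref{eq:cone} this proves (T2).
\end{proof}

\subsection{Well-posedness in the general case}

The system of \cite{LLS,FH} is
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
u(s,t)&=1+\int_0^s\!\!\int_0^t\Big\{u(r,v)\langle\y(r),\ty(v)\rangle+\langle\phi(r,v),\Ro^\circ_{\y(r)}\ty(v)\rangle+\langle\tphi(r,v),\Ro^\circ_{\ty(v)}\y(r)\rangle\Big\}\dd v\dd r,\\
\phi(s,t)&=\int_0^s\Big\{u(r,t)\y(r)+\phi(r,t)\y(r)+\Lo^\circ_{\tphi(r,t)}\y(r)\Big\}\dd r,\\
\tphi(s,t)&=\int_0^t\Big\{u(s,v)\ty(v)+\tphi(s,v)\ty(v)+\Lo^\circ_{\phi(s,v)}\ty(v)\Big\}\dd v .
\end{aligned}\right.
\end{equation}
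We read its right-hand sides as improper integrals along given exhaustions. Let $\Phi_{s,t}$ be the form \eqref{eq:form} of the triple at $(s,t)$, and put
\[
J^{j,k}_{s,t}(f)=\int_0^s\!\!\int_0^t\Phi_{r,v}\big(\y^{[j]}(r)f,\ty^{[k]}(v)\big)\dd v\dd r,\qquad f\in\TT^1 .
\]

\begin{definition}\label{def:sol}
A \emph{solution} is a continuous map $(u,\phi,\tphi):[0,T]^2\to\R\times\TT_0^\infty\times\TT_0^\infty$ such that
\begin{align}
u(s,t)&=1+\lim_{j,k\to\infty}J^{j,k}_{s,t}(1),\label{eq:a}\\
\Phi_{s,t}(1,g)&=\lim_{j\to\infty}\int_0^s\Phi_{r,t}(\y^{[j]}(r),g)\dd r,\label{eq:b}\\
\Phi_{s,t}(g,1)&=\lim_{k\to\infty}\int_0^t\Phi_{s,v}(g,\ty^{[k]}(v))\dd v,\label{eq:c}
\end{align}
uniformly in $(s,t)$ and in $g\in\TT^1_0$ with $\|g\|_1\le1$. A solution is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $J^{j,k}_{s,t}(f)$ converges as $j,k\to\infty$, uniformly in $(s,t)$ and $\|f\|_1\le1$.
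\item[(A2)] For all $(s,t)$ and all words $w$,
\[
\lim_{j\to\infty}\sup_{k>j}\int_0^s\big|\big\langle\tphi(r,t),(\y^{[k]}-\y^{[j]})(r)\,\mu^{[j]}_{r,s}\,w\big\rangle\big|\dd r=0 .
\]
\end{itemize}
\end{definition}

Equations \eqref{eq:a}--\eqref{eq:c} are the three lines of \eqref{eq:system}, the last two paired with $g$. Condition (A1) allows the two integrations to be interchanged, and (A2) restricts the size of $\tphi$ at high levels. If $\y,\ty\in L^1([0,T];\TT^1)$, the constant exhaustions are tame and both conditions are automatic. The next theorem therefore contains \cite[Theorem~3.6]{FH}, with uniqueness in $\TT^\infty$ in place of $\TT^1$.

\begin{theorem}\label{thm:main}
Let $\y$ and $\ty$ be velocities with tame exhaustions. Then \eqref{eq:system} has exactly one admissible solution, namely
\begin{equation}\label{eq:true}
u(s,t)=\langle\mu(s),\tmu(t)\rangle,\qquad\phi(s,t)=\Lo^\circ_{\tmu(t)}\mu(s),\qquad\tphi(s,t)=\Lo^\circ_{\mu(s)}\tmu(t).
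\end{equation}

In particular, let $\gamma,\widetilde\gamma$ be inhomogeneous L\'evy processes in $\g^N(V)$. Suppose that each of them either satisfies \eqref{eq:E}, or is real-valued or symmetric with expected signature in $\TT^2$ at time $T$. Use the level exhaustion in the symmetric case and the jump exhaustion otherwise. Then the system has a unique admissible solution, and
\[
u(s,t)=\big\langle\E\Sig(\gamma)_{0,s},\E\Sig(\widetilde\gamma)_{0,t}\big\rangle,\qquad s,t\in[0,T].
\]
\end{theorem}

\begin{proof}
The second part follows from the first by Lemma~\ref{lem:E} and Propositions~\ref{prop:tame} and~\ref{prop:sym}.

\emph{Existence.} The triple \eqref{eq:true} is continuous by \eqref{eq:young}. Checking on words shows that its form is
\[
\Phi_{s,t}(f,g)=\langle\mu(s)f,\tmu(t)g\rangle .
\]
By (T1), $J^{j,k}_{s,t}(f)$ converges uniformly to $\langle(\mu(s)-1)f,\tmu(t)-1\rangle$. This gives \eqref{eq:a} and (A1). The integral in \eqref{eq:b} converges uniformly to $\langle\mu(s)-1,\tmu(t)g\rangle$, which equals $\Phi_{s,t}(1,g)$ because $g$ has no scalar part. The proof of \eqref{eq:c} is the same. Finally, (A2) is (T2) with $\ell=\Ro_w\tmu(t)$.

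\emph{Uniqueness.} Let $(u,\phi,\tphi)$ now be the difference of two admissible solutions. It satisfies Definition~\ref{def:sol} with the constant $1$ removed from \eqref{eq:a}. Put $\psi_{s,t}(f)=\Phi_{s,t}(f,1)$, and let $J_{s,t}(f)$ be the limit in (A1).

\emph{Step 1: a closed equation in $s$.} We claim that
\begin{equation}\label{eq:closedeq}
\psi_{s,t}(f)=\lim_{j\to\infty}\int_0^s\psi_{r,t}\big(\y^{[j]}(r)f\big)\dd r ,
\end{equation}
uniformly in $(s,t)$ and $\|f\|_1\le1$. Since $\y^{[j]}(r)f$ has no scalar part, \eqref{eq:c} shows that the integral equals $\lim_kJ^{j,k}_{s,t}(f)$. By (A1), it converges uniformly to $J_{s,t}(f)$ as $j\to\infty$. It remains to prove that $J_{s,t}(w)=\psi_{s,t}(w)$ for every word $w$.

For $w=1$ this is \eqref{eq:a}. Let $w\ne1$, and assume \eqref{eq:closedeq} for all shorter words. Apply \eqref{eq:split} to $\Phi_{r,v}$ with $f=\y^{[j]}(r)$, and integrate over $r\in[0,s]$. The first term on the right converges by \eqref{eq:b}, and the other terms converge by the induction hypothesis. The limit is the right-hand side of \eqref{eq:split} for $\Phi_{s,v}$ with $f=1$. Thus
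\[
\int_0^s\Phi_{r,v}\big(\y^{[j]}(r)w,g\big)\dd r\longrightarrow\Phi_{s,v}(w,g),
\]
uniformly in $v$ and in $g$ in the unit ball of $\TT^1_0$. Taking $g=\ty^{[k]}(v)$ and integrating in $v$ gives
\[
\lim_{j\to\infty}J^{j,k}_{s,t}(w)=\int_0^t\Phi_{s,v}\big(w,\ty^{[k]}(v)\big)\dd v .
\]
As $k\to\infty$, the left side tends to $J_{s,t}(w)$ by (A1), and the right side tends to $\psi_{s,t}(w)$ by \eqref{eq:c}. This proves the claim.

\emph{Step 2: duality.} Fix $s,t,j$ and a word $w$. Put
\[
G(r)=\mu^{[j]}_{r,s}w,\qquad P^k_r(f)=\int_0^r\psi_{v,t}\big(\y^{[k]}(v)f\big)\dd v .
\]
Then $G$ is absolutely continuous in $\TT^1$, with $G'=-\y^{[j]}G$ and $G(s)=w$. The product rule for $P^k_r(G(r))$ gives
\[
P^k_s(w)=\int_0^s\Big\{\psi_{r,t}\big(\y^{[k]}(r)G(r)\big)-P^k_r\big(\y^{[j]}(r)G(r)\big)\Big\}\dd r .
\]
By Step~1, $P^k_r\to\psi_{r,t}$ in $\TT^\infty$, uniformly in $r$. Since $\psi$ and $\tphi$ agree on $\TT^1_0$, we obtain
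\[
\psi_{s,t}(w)=\lim_{k\to\infty}\int_0^s\big\langle\tphi(r,t),(\y^{[k]}-\y^{[j]})(r)\,\mu^{[j]}_{r,s}w\big\rangle\dd r .
\]
Letting $j\to\infty$ and using (A2) gives $\psi=0$, that is, $u=0$ and $\tphi=0$. Equation \eqref{eq:b} now reads $\phi(s,t)=\lim_j\int_0^s\phi(r,t)\y^{[j]}(r)\dd r$. Induction on the level gives $\phi=0$.
\end{proof}

\begin{remark}
Suppose both processes satisfy \eqref{eq:E} and are independent. Then $u(s,t)$ is the iterated expectation of $\langle S_{0,s},\widetilde S_{0,t}\rangle$, so it equals the joint expectation whenever that exists. By Proposition~\ref{prop:tame}, it is also the limit of the kernels $\langle\mu^{[j]}(s),\tmu^{[j]}(t)\rangle$ of the processes with bounded jumps.
\end{remark}

\subsection{Gamma and isotropic processes}

\begin{example}
The standard Gamma process has $K(\mathrm dx)=x^{-1}e^{-x}1_{x>0}\dd x$ and $\y=\sum_{n\ge1}e_1^n/n\notin\TT^1$. So \cite[Theorem~3.6]{FH} does not apply on any time interval. Here $\mu(t)=(1-e_1)^{-t}$ has coefficients of order $n^{t-1}$, and it lies in $\TT^2$ exactly when $t<\frac12$. Theorem~\ref{thm:main} applies for every $T<\frac12$, and Gauss's summation formula gives
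\[
u(s,t)={}_2F_1(s,t;1;1)=\frac{\Gamma(1-s-t)}{\Gamma(1-s)\Gamma(1-t)} .
\]
The theorem thus holds up to the blow-up time of $u(t,t)$.
\end{example}

\begin{proposition}\label{prop:iso}
Let $\gamma$ be a time-homogeneous, orthogonally invariant L\'evy process in $\R^d$, $d\ge4$, with all moments. Then
\[
t\|\y\|_2\le\|\mu(t)\|_2\le\exp(C_d\,t\|\y\|_2),\qquad t>0 .
\]
Hence $\mu(t)\in\TT^2$ for one, and then for all, $t>0$ if and only if
\[
\sum_{n\ge1}n^{-(d-1)/2}\Big(\frac1{(2n)!}\int|x|^{2n}K(\mathrm dx)\Big)^2<\infty .
\]
In that case Theorem~\ref{thm:main} applies for every $T$.
\end{proposition}

The proof is given in Appendix~\ref{app:iso}. Suppose, for instance, that $K$ has radial density $r^\beta e^{-r}1_{r>1}$. Then \eqref{eq:FH} requires $\beta<-1$, and $\y\in\TT^1$ requires $\beta<(d-5)/4$. Theorem~\ref{thm:main} covers $\beta<(d-3)/4$, which is exactly the range in which $\mu(t)\in\TT^2$.

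\section{The optimal moment condition}\label{sec:moment}

\subsection{Well-posedness among \texorpdfstring{$q$}{q}-summable series}
With $m_n$ as in \eqref{eq:majorant}, consider the condition
\begin{equation}\label{eq:M}\tag{M}
\int_0^T\|\y(t)\|_p\dd t<\infty\quad\text{and}\quad(m_n)\in\ell^p\qquad\text{for every }p>1 .
\end{equation}
It holds whenever $\y\in L^1([0,T];\TT^1)$. Let $w^{M,M}$ be the scalar component of the finite-dimensional system in \cite[Theorem~3.8]{FH}. It equals the inner product of the developments of $\pi_{\le M}\y$ and $\pi_{\le M}\ty$.

\begin{theorem}\label{thm:Tq}
Let $\y$ and $\ty$ satisfy \eqref{eq:M}, and let $1<q<\infty$. For every continuous triple with values in $\R\times\TT^q_0\times\TT^q_0$, the series and integrals in \eqref{eq:system} converge absolutely. Exactly one such triple solves \eqref{eq:system}, namely \eqref{eq:true}. Moreover,
\[
\sup_{s,t\le T}|u(s,t)-w^{M,M}(s,t)|\le2\sum_{n>M}m_n\widetilde m_n\longrightarrow0 .
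\]
\end{theorem}

\begin{proof}
We use the level exhaustions. Then $\y^{[j]}\to\y$ in $L^1([0,T];\TT^p)$ for all $p>1$, and the levels of $\mu_{r,s}$ and $\mu^{[j]}_{r,s}$ are bounded by $m_n$. By \eqref{eq:young}, for each $p_0>1$ there is $p>1$ such that products of up to three factors, and adjoint products, are bounded from $\TT^p$ into $\TT^{p_0}$. With $p_0=2$ this gives (T1) and (T2). By dominated convergence, $\mu$ and $\tmu$ are continuous in every $\TT^p$ with $p>1$. So \eqref{eq:true} is continuous with values in $\R\times\TT_0^q\times\TT_0^q$.

Take any continuous triple with values in this space, and let $p_0$ be the smaller of $2$ and the exponent conjugate to $q$. Then
\[
|\Phi_{s,t}(f,g)|\le C\|f\|_p\|g\|_p ,
\]
and the same bound holds with absolute values inside the sums over levels. Thus the terms of \eqref{eq:system} converge absolutely and are the uniform limits in Definition~\ref{def:sol}. The bound also gives (A1). The integral in (A2) is at most $C\|(m_n)\|_{\ell^p}\int_0^T\|\pi_{>j}\y\|_p\dd t$, which tends to zero. So every solution in this class is admissible, and Theorem~\ref{thm:main} applies.

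Finally, $\mu$ and $\mu^{[M]}$ agree up to level $M$, as do $\tmu$ and $\tmu^{[M]}$. The error bound follows from \eqref{eq:majorant}.
\end{proof}

For $x\in\g^N(V)$ and $R\ge1$, define
\[
W(x)=\|e^x\|_1+|x|^{1/4}\|e^x\|_2,\qquad\Lambda(R)=\int_{|x|\le R}W(x)\dd\nu .
\]
The level norms of $e^x$ are bounded by the coefficients of $\prod_n\exp(|\pi_nx|z^n)$. The factor with $|\pi_nx|=|x|$ has $\ell^2$-norm $I_0(2|x|)^{1/2}$, where $I_0(2z)=\sum_kz^{2k}/k!^2\asymp(1+z)^{-1/2}e^{2z}$. Young's inequality therefore gives
\begin{equation}\label{eq:Wbound}
W(x)\le Ce^{\|x\|_1}.
\end{equation}

\begin{theorem}\label{thm:moment}
Let $\gamma\sim\mathscr L^N(b,a,K)$, and suppose that $\Lambda(R)=o(\log R)$ as $R\to\infty$. This holds in particular if
\begin{equation}\label{eq:Wmoment}
\int\frac{W(x)}{\log(1+|x|)}\dd\nu<\infty .
\end{equation}
Then $\E\|S_{0,T}\|_2<\infty$, so that \eqref{eq:E} holds, and $\y$ satisfies \eqref{eq:M}.
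\end{theorem}

\begin{proof}
Dominated convergence shows that \eqref{eq:Wmoment} implies $\Lambda(R)=o(\log R)$. Let $1<p\le2$ and $\eta=(p-1)/(2p)$. Interpolation between $\ell^1$ and $\ell^2$ gives $\|e^x\|_p\le W(x)|x|^{-\eta}$. Hence, for every $c>0$,
\begin{equation}\label{eq:dyadic}
\int\|e^x\|_p\,e^{c\Lambda(|x|)}\dd\nu\le\sum_{i\ge1}2^{-\eta(i-1)}\Lambda(2^i)e^{c\Lambda(2^i)}<\infty .
\end{equation}
In particular, $\int_0^T\|\y\|_p\dd t<\infty$ once $\y$ is known to be defined.

In a product of jumps we use the $p$-norm for a largest jump and the $1$-norm for the others. Put
\[
Q_p(x_1,\dots,x_k)=\min_i\Big(\|e^{x_i}\|_p\prod_{l\ne i}\|e^{x_l}\|_1\Big).
\]
Then $\int Q_p\dd\nu^{\otimes k}\le k\int\|e^x\|_p\Lambda(|x|)^{k-1}\dd\nu$. By \eqref{eq:dyadic},
\[
Z_p(c):=1+\sum_{k\ge1}\frac{c^k}{k!}\int Q_p\dd\nu^{\otimes k}<\infty .
\]
Condition on the jumps $x_1,\dots,x_k$ of size greater than $1$ and on their times $t_1<\dots<t_k$. Then
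\[
S_{0,T}=S^{[1]}_{0,t_1}e^{x_1}S^{[1]}_{t_1,t_2}\cdots e^{x_k}S^{[1]}_{t_k,T},
\]
with independent factors. By \eqref{eq:young} and \eqref{eq:kappa}, $\E\|S_{0,T}\|_2\le\kappa_1Z_2(\kappa_1)<\infty$. So \eqref{eq:E} holds, and $\y$ is defined by Proposition~\ref{prop:tame}.

Finally, $|\pi_n\y(t)|\le|\pi_n\y^{[1]}(t)|+\int_{|x|>1}|\pi_ne^x|K_t(\mathrm dx)$ for $n\ge1$. Expanding the exponential in \eqref{eq:majorant} and using Young's inequality gives
\[
\|(m_n)\|_{\ell^p}\le\exp\Big(\int_0^T\|\y^{[1]}(t)\|_1\dd t\Big)Z_p(1)<\infty .\qedhere
\]
\end{proof}

The next example shows that Theorem~\ref{thm:Tq} fails for $q=1$ and $q=\infty$, and that (A2) cannot be dropped from Theorem~\ref{thm:main}.

\begin{example}\label{ex:ghost}
Let $d=N=T=1$ and $h(t)=e^{1/t}$. Give both processes the triplet $(0,0,K)$, where $K_t$ is the point mass at $h(t)$ with weight $t^{-1}(e^{h(t)}-1)^{-1}$. Since $\log h(t)=1/t$, \eqref{eq:Wmoment} holds. The coefficients of $\y(t)$ are non-negative and sum to $1/t$.

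Any solution has $\phi(s,0)=\mu(s)-1$. The coefficients of $\mu(s)$ sum to $\exp(\int_0^s r^{-1}\dd r)=\infty$ for $s>0$. So there is no solution with values in $\TT^1$.

Next, consider the triple in which $u$ and all non-scalar coefficients of $\phi$ and $\tphi$ equal $st$. Its form is $\Phi_{s,t}(f,g)=st\,\Sigma(f)\Sigma(g)$, where $\Sigma$ is the sum of the coefficients. Since $\int_0^sr\,\Sigma(\y(r))\dd r=s$, this triple solves the homogeneous system, with absolutely convergent integrals, and it satisfies (A1). Adding it to \eqref{eq:true} gives a second continuous solution with values in $\TT^\infty$.
\end{example}

\subsection{Second level jumps and optimality}
Write $x\in\g^2(V)$ as $x=v+A$, with $v\in V$ and $A$ an antisymmetric matrix, and put $B=A^\top A$. For $x\ne0$, let $\rho=\rho(x)>0$ be the unique solution with $\rho^2>\frac12|A|^2$ of
\begin{equation}\label{eq:rho}
\rho^2=|A|^2+\big\langle v,(\rho^2-B)(\rho^2+B)^{-1}v\big\rangle .
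\end{equation}
In particular $\rho(v)=|v|$. For $x=e_1+[e_1,e_2]$ one finds $\rho(x)=(1+\sqrt2)^{1/2}$, whereas $\|x\|_1=1+\sqrt2$.

\begin{lemma}\label{lem:rho}
The function $\rho$ is well defined and satisfies $|A|^2+\frac13|v|^2\le\rho^2\le|A|^2+|v|^2$. The powers $x^k$, $k\ge0$, are pairwise orthogonal in $\TT^2$, and
\[
\rho(x)^{2k}\le\|x^k\|_2^2\le2\rho(x)^{2k}.
\]
Moreover, $W(x)\asymp e^{\rho(x)}$ for $|x|\ge1$.
\end{lemma}

The proof is given in Appendix~\ref{app:rho}. The high levels of $e^x$ for a fixed Lie polynomial $x$ were studied in \cite{BGS,LG}, and \cite{BGS} also uses orthogonality relations in the Euclidean norm. Here we need the norm of the whole series, uniformly as $|x|\to\infty$.

\begin{theorem}\label{thm:optimal}
Let $N\le2$ and let $F:\g^N(V)\to(0,\infty)$ be measurable. The condition $\int F\dd\nu<\infty$ implies \eqref{eq:E} for all $\gamma\sim\mathscr L^N(b,a,K)$ if and only if
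\[
\liminf_{|x|\to\infty}F(x)e^{-\rho(x)}\log|x|>0 .
\]
If the limit inferior is zero, there is a compound Poisson process with $\int F\dd K<\infty$ for which \eqref{eq:E} fails for every $T>0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:rho}, conditions \eqref{eq:opt} and \eqref{eq:Wmoment} are equivalent. So sufficiency follows from Theorem~\ref{thm:moment}.

Suppose the limit inferior is zero. Choose $x_j$ with $3\le|x_1|<|x_2|<\cdots$ such that, with $\rho_j=\rho(x_j)$,
\[
(1+F(x_j))\,e^{-\rho_j}\log|x_j|\le4^{-j}.
\]
Let $K$ have mass $c_j=2^je^{-\rho_j}\log|x_j|$ at $x_j$. Its total mass $\lambda$ is finite, and $\int F\dd K<\infty$. Let $D_j$ be the event that all jumps of $\gamma\sim\mathscr L^N(0,0,K)$ in $[0,T]$ equal $x_j$. Then
\[
\E[S_{0,T};D_j]=e^{-\lambda T}f(x_j),\qquad f(z)=\exp(Tc_je^z)=\sum_kf_kz^k .
\]
Put $\tau=1-1/\rho_j\in(0,1)$. Lemma~\ref{lem:rho} and Cauchy--Schwarz give
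\[
\|f(x_j)\|_2\ge\Big(\sum_kf_k^2\rho_j^{2k}\Big)^{1/2}\ge(1-\tau^2)^{1/2}f(\tau\rho_j)\ge\rho_j^{-1/2}\,|x_j|^{2^jT/e}.
\]
The right side tends to infinity, since $\rho_j\le\sqrt2\,|x_j|$. But \eqref{eq:closed} would give $\|\E[S_{0,T};D]\|_2\le C$ for all events $D$.
\end{proof}

\begin{remark}
Let $N$ be arbitrary. By \eqref{eq:Wbound}, the weight $e^{\|x\|_1}/\log(1+|x|)$ is sufficient. Jumps in $V$ show that it is optimal among functions of $\|x\|_1$.

Among all weights, \eqref{eq:Wmoment} is optimal up to a factor $|x|^{1/2}$. Indeed, a sufficient weight must satisfy $\liminf F(x)/\|e^x\|_2>0$. Otherwise, repeat the construction above with $c_j=2^j/\|e^{x_j}\|_2$ and the event of a single jump, equal to $x_j$. On the other hand, $\|\pi_{>n}e^x\|_1\le2^{-n}\exp(N2^N|x|)$, so Cauchy--Schwarz gives $W(x)\le C|x|^{1/2}\|e^x\|_2$ for $|x|\ge1$.
\end{remark}

On the real line, the growth condition of Theorem~\ref{thm:moment} is also necessary.

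\begin{corollary}
For a time-homogeneous real L\'evy process the following are equivalent:
\begin{itemize}
\item[(i)] the expected signature exists and lies in $\TT^2$ at all times;
\item[(ii)] $\int_{1<|x|\le R}e^{|x|}K(\mathrm dx)=o(\log R)$ as $R\to\infty$.
\end{itemize}
For two such processes, Theorem~\ref{thm:Tq} applies for every $T$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:moment} and \eqref{eq:Wbound} show that (ii) implies (i) and \eqref{eq:M}. Assume (i), and let $\varphi(\lambda)=\log\E e^{\lambda\gamma_1}$. For $0<\lambda<1$ and every $t>0$,
\[
e^{t\varphi(\pm\lambda)}\le2\,\E\cosh(\lambda\gamma_t)\le2\|\mu(t)\|_2(1-\lambda^2)^{-1/2}.
\]
Since $t$ is arbitrary, $\varphi(\lambda)+\varphi(-\lambda)=o(\log\frac1{1-\lambda})$ as $\lambda\uparrow1$. For $\lambda=1-1/R$, the L\'evy--Khintchine formula bounds this sum below by $\int_{1<|x|\le R}(e^{|x|-1}-2)K(\mathrm dx)$. This gives (ii).
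\end{proof}

\appendix

\section{Exponentials of step-two Lie polynomials}\label{app:rho}

\begin{proof}[Proof of Lemma~\ref{lem:rho}]
\emph{The function $\rho$.} The nonzero singular values of $A$ come in pairs, so $\beta:=\|B\|_{\mathrm{op}}\le\frac12|A|^2$. The function
\[
\chi(q)=q-|A|^2-\langle v,(q-B)(q+B)^{-1}v\rangle
\]
is convex on $(0,\infty)$ and tends to $+\infty$. If $A=0$, it equals $q-|v|^2$. If $A\ne0$, then $\chi(\frac12|A|^2)<0$ and $\chi(|A|^2)\le0$. In both cases $\chi$ has exactly one zero $\rho^2>\frac12|A|^2$. This zero is simple, and $\rho^2\ge|A|^2\ge2\beta$. The eigenvalues of $(\rho^2-B)(\rho^2+B)^{-1}$ thus lie in $[\frac13,1]$, which gives the stated bounds. The function $\rho$ is positively homogeneous of degree one, and it is smooth away from $0$ by the implicit function theorem.

\emph{Orthogonality.} Put $G_{k,l}=\langle x^k,x^l\rangle$, and define $p_{k,l}\in V$ by $\langle p_{k,l},\xi\rangle=\langle x^k,x^l\otimes\xi\rangle$ for $\xi\in V$. Both are set to zero if an index is negative. Below, $Av$ denotes the matrix-vector product. Expanding the last factors gives
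\begin{align*}
G_{k+1,l+1}&=(|v|^2+|A|^2)G_{k,l}+\langle p_{k,l}+p_{l,k},Av\rangle,\\
p_{k,l}&=G_{k-1,l}\,v-Ap_{l,k-1}.
\end{align*}
Applying the second identity twice yields
\[
p_{k,l}=G_{k-1,l}\,v-G_{k-1,l-1}Av+A^2p_{k-1,l-1}.
\]
We iterate this, using $A^2=-B$ and $\langle A^{2j}v,Av\rangle=0$. The result is $\langle p_{k,l},Av\rangle=\sum_{j\ge1}\langle v,(-B)^jv\rangle G_{k-j,l-j}$. Hence
\begin{equation}\label{eq:rec}
G_{k+1,l+1}=(|v|^2+|A|^2)G_{k,l}+2\sum_{j\ge1}\langle v,(-B)^jv\rangle G_{k-j,l-j}.
\end{equation}
This recursion preserves $k-l$, and $G_{0,l}=G_{l,0}=0$ for $l\ge1$. So $G_{k,l}=0$ whenever $k\ne l$.

\emph{Norms of powers.} By homogeneity, assume $\rho=1$. Write $G_k=G_{k,k}$. By \eqref{eq:rec}, the formal series $\sum_kG_kz^k$ is the reciprocal of $z\chi(1/z)$. Since $\chi(1)=0$,
\[
z\chi(1/z)=(1-z)\Big(1-\sum_{j\ge1}(-1)^{j-1}\epsilon_jz^j\Big),\qquad\epsilon_j=2\langle v,B^j(1+B)^{-1}v\rangle\ge0 .
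\]
Therefore
\[
G_k=1+\sum_{j=1}^k(-1)^{j-1}\epsilon_jG_{k-j}.
\]
As $\beta\le\frac12$, we have $\epsilon_{j+1}\le\frac12\epsilon_j$. Equation \eqref{eq:rho} gives $\langle v,(1-B)(1+B)^{-1}v\rangle=1-|A|^2\le1-2\beta$, so
\[
\sum_j\epsilon_j=2\langle v,B(1-B)^{-1}(1+B)^{-1}v\rangle\le\frac{2\beta(1-2\beta)}{(1-\beta)^2}\le\frac12 .
\]
The last inequality is equivalent to $(1-3\beta)^2\ge0$. It follows by induction that $1\le G_k\le2$. For the upper bound use $\sum_j\epsilon_j\le\frac12$. For the lower bound, pair each negative term with the preceding positive one.

\emph{The weight.} We have shown that $I_0(2\rho)\le\|e^x\|_2^2\le2I_0(2\rho)$. So $|x|^{1/4}\|e^x\|_2\asymp e^{\rho}$ for $|x|\ge1$. It remains to prove $\|e^x\|_1\le Ce^\rho$, and we may assume $\rho\ge1$. By smoothness, homogeneity and compactness of $\{\rho=1\}$, there is a real number $n_0=n_0(x)$ such that
\[
c\rho\le\rho(\delta_{e^\theta}x)\le\rho+n_0\theta+C\rho\theta^2,\qquad|\theta|\le1,
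\]
with $c,C>0$ independent of $x$. For $\theta=\pm\rho^{-1/2}$ we obtain
\[
\sum_ne^{2\theta(n-n_0)}|\pi_ne^x|^2=e^{-2\theta n_0}\|\exp(\delta_{e^\theta}x)\|_2^2\le C\rho^{-1/2}e^{2\rho}.
\]
Add the two inequalities. Since $\sum_ne^{-2|n-n_0|/\sqrt\rho}\le C\rho^{1/2}$, Cauchy--Schwarz gives $\|e^x\|_1^2\le Ce^{2\rho}$.
\end{proof}

\section{Isotropic processes}\label{app:iso}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Let $\mathrm d\theta$ be the uniform probability on the unit sphere and $\sigma_n=\int\theta^{2n}\dd\theta$. Then $\y=\sum_{n\ge1}y_n\sigma_n$ with $y_n\ge0$, and $y_n=\int|x|^{2n}K(\mathrm dx)/(2n)!$ for $n\ge2$. For any unit vector $\eta$,
\[
c_n:=|\sigma_n|^2=\int\langle\theta,\eta\rangle^{2n}\dd\theta\asymp n^{-(d-1)/2}.
\]
Thus $\|\y\|_2^2=\sum_ny_n^2c_n$, which gives the stated series. Since $(d-1)/2>1$, the sequence $c=(c_n)_{n\ge1}$ satisfies $c*c\le Cc$ for some $C\ge1$. The lower bound on $\|\mu(t)\|_2$ holds because $0\preceq t\y\preceq e^{t\y}$ in the order from the proof of Proposition~\ref{prop:sym}.

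Let $\mathbf n$ and $\mathbf m$ be compositions of the same integer into $k$ parts, viewed as partitions into intervals. Join an interval of $\mathbf n$ to an interval of $\mathbf m$ if they overlap. The resulting graph is a forest. Integrating out one leaf at a time gives
\[
\langle\sigma_{n_1}\cdots\sigma_{n_k},\sigma_{m_1}\cdots\sigma_{m_k}\rangle=\prod_lc_l=:c(\mathbf n,\mathbf m),
\]
where $l$ runs over the lengths of the intervals of the common refinement. With $y_{\mathbf n}=\prod_iy_{n_i}$, symmetry and $2y_{\mathbf n}y_{\mathbf m}\le y_{\mathbf n}^2+y_{\mathbf m}^2$ give
\[
\|\y^k\|_2^2=\sum_{\mathbf n,\mathbf m}y_{\mathbf n}y_{\mathbf m}\,c(\mathbf n,\mathbf m)\le\sum_{\mathbf n}y_{\mathbf n}^2\sum_{\mathbf m}c(\mathbf n,\mathbf m).
\]
Fix $\mathbf n$. Each common refinement arises from at most $2^k$ choices of $\mathbf m$. It splits $n_i$ into $p_i\ge1$ parts with $\sum_ip_i<2k$, and there are at most $4^k$ such vectors $(p_i)$. For each vector, the sum over refinements is $\prod_i(c^{*p_i})_{n_i}\le C^k\prod_ic_{n_i}$. Hence $\|\y^k\|_2^2\le(8C)^k\|\y\|_2^{2k}$. Summing the exponential series gives the upper bound.
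\end{proof}

\end{document}
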